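\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmC1}{Theorem C.1}
\newtheorem*{thmC2}{Theorem C.2}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Nilpotent singularities and centralizers]{Nilpotent singularities of two-dimensional foliations and centralizers of vector fields}
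\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension $n\geq 3$, a nilpotent generalized Kupka singularity of a two-dimensional holomorphic foliation is analytically the cone over a foliation by curves of a weighted projective space. This settles a problem of Lins Neto, whose answer was known for $n=3$, and leads to a classification of these singularities. By the same method we show that a vector field with an isolated singularity has the least multiplicity in its centralizer, and we answer a question of Cerveau and Lins Neto on centralizers in dimension three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A germ of two-dimensional holomorphic foliation at $0\in\C^n$, $n\geq3$, is given by an integrable $(n-2)$-form $\omega$. Integrability means that, near each point where $\omega$ does not vanish, $\omega=f\,dy_1\wedge\cdots\wedge dy_{n-2}$ in suitable coordinates. Put $\nu=dx_1\wedge\cdots\wedge dx_n$, and let $Y=\rot(\omega)$ be the vector field defined by $d\omega=i_Y\nu$. When $Y(0)\neq0$, the foliation is the product of a disc and a foliation by curves of $(\C^{n-1},0)$, by the work of Kupka \cite{Ku} and de Medeiros \cite{Me}. The next case to understand is that of an isolated zero of $Y$. Its most degenerate form is the following.

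\begin{definition}
The origin is a \emph{nilpotent generalized Kupka} (NGK) singularity of $\omega$ if it is an isolated zero of $Y=\rot(\omega)$ and $DY(0)$ is nilpotent.
\end{definition}

A change of coordinates multiplies $Y$ by a unit, so the notion is intrinsic. NGK singularities persist under integrable deformations \cite{CCGL,LN15}. For this reason they are a basic tool in the construction of irreducible components of spaces of foliations on $\mathbb{P}^n$, such as those of \cite{CCGL} and \cite{CSLN}.

Their local study involves weights. Let $\PP=(p_1,\ldots,p_n)$, where $p_1\geq\cdots\geq p_n\geq1$ are relatively prime integers, and write $\partial_i=\partial/\partial x_i$. Set
$$S=p_1x_1\partial_1+\cdots+p_nx_n\partial_n .$$
A vector field $W$ has \emph{weight} $k$ if $[S,W]=kW$. Such fields are polynomial, and they form a finite-dimensional space $\E_k$. For an integer $\lambda>0$, put $\tau=\lambda+p_1+\cdots+p_n$ and
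\begin{align*}
\U(\PP,\lambda)&=\{Y\in\E_\lambda\mid 0\text{ is an isolated zero of }Y\},\\
\U_0(\PP,\lambda)&=\{Y\in\U(\PP,\lambda)\mid \dive Y=0\}.
\end{align*}
For $Y\in\U_0(\PP,\lambda)$, the form
$$\omega_Y=\frac1\tau\, i_Si_Y\nu$$
has an NGK singularity (Lemma \ref{models}). Its foliation is a cone: it is the pull-back of a foliation by curves of the weighted projective space $\mathbb{P}(p_1,\ldots,p_n)$. Lins Neto showed that every NGK singularity is close to being of this form.

\begin{thm}[\cite{LN15}]\label{known}
Let $0\in\C^n$ be an NGK singularity of $\omega$. There are holomorphic coordinates, weights $\PP$ and an integer $\lambda>0$ such that
$$\omega=\frac1\tau\, i_{S+N}\,i_Y\nu,$$
where $Y\in\E_\lambda$, $N\in\E_0$, $DN(0)$ is nilpotent and $[N,Y]=0$.
\end{thm}

For $n=3$ the term $N$ is always zero \cite{LN83}. Whether the same holds for $n\geq4$ was left open in \cite{LN15}. The question matters for the geometry of the leaves, because if $N\neq0$ the algebraic orbits of $S$ are not tangent to the foliation. Our first result answers it.

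\begin{thmA}
Let $0\in\C^n$, $n\geq3$, be an NGK singularity of $\omega$. Then $\omega=\omega_Y$ in suitable holomorphic coordinates, for some $\PP$, $\lambda$ and $Y\in\U_0(\PP,\lambda)$.

More precisely, the equation $i_Zd\omega=\omega$ has holomorphic solutions $Z$, and for each of them the coordinates can be chosen so that $Z=S/\tau$. In particular, $N=0$ in Theorem \ref{known}.
\end{thmA}

\begin{remark}
The hypothesis on the zeros of $\rot(\omega)$ is sharp. In every dimension $n\geq3$, the conclusion can fail when they form a line (Example \ref{sharp}).
\end{remark}

We next decide when two normal forms define the same singularity. The foliations of $\omega$ and $\omega'$ are \emph{formally equivalent} if $f^*\omega=u\,\omega'$ for a formal diffeomorphism $f$ and a formal unit $u$. Analytic equivalence is defined in the same way. Let $G$ be the group of polynomial automorphisms of $\C^n$ that preserve $S$, which in general is not reductive. Let $h(k)$ be the number of monomials $x^\sigma$ with $\sum p_i\sigma_i=k$.

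\begin{thmB}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item Let $Y\in\U_0(\PP,\lambda)$ and $Y'\in\U_0(\PP',\lambda')$. The foliations of $\omega_Y$ and $\omega_{Y'}$ are formally equivalent if and only if $(\PP,\lambda)=(\PP',\lambda')$ and $Y,Y'$ lie in the same $G$-orbit. In that case they are analytically equivalent.
\item The action of $G$ on $\U(\PP,\lambda)$ is proper and has finite stabilizers.
\end{enumerate}
Consequently, if there are NGK singularities of type $(\PP,\lambda)$, their analytic classes form a connected Hausdorff complex orbifold $\U_0(\PP,\lambda)/G$ of dimension
$$\sum_{i=1}^n\bigl(h(p_i+\lambda)-h(p_i)\bigr)-h(\lambda).$$
\end{thmB}

When all the weights equal one, the elements of $\U(\PP,\lambda)$ define endomorphisms of $\mathbb{P}^{n-1}$, and (b) is known from geometric invariant theory, see \cite{Le}. For general weights we argue analytically. We attach to each point the radius of the largest disc of complex time on which its trajectory stays in a given neighbourhood of the origin. If the singularity is isolated, changing the neighbourhood changes this radius only by a bounded amount (Lemma \ref{key}). This limits how fast a symmetry can move points.

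The estimate needs no quasi-homogeneity, and it applies to the centralizer
$$C(Y)=\{W\mid [W,Y]=0\}$$
of any germ $Y$ with an isolated singularity. Here $W$ runs over the germs of holomorphic vector fields at $0$. Write $\mult W$ for the degree of the first non-zero jet of $W$. Given weights $\PP$, write $\ord$ for the least weight of a term in the Taylor series of a function or a vector field, where $x_i$ has weight $p_i$ and $\partial_i$ has weight $-p_i$.

\begin{thmC}
Let $Y$ be a germ of holomorphic vector field with an isolated singularity at $0\in\C^n$, $n\geq1$.
\begin{enumerate}[(a)]
\item Every $W\in C(Y)$ satisfies $\mult W\geq\mult Y$.
\item If $\ord Y\geq\lambda>0$ for some weights $\PP$, then $\ord W^j(x_i)>j\lambda$ for all $W\in C(Y)$, $j\geq1$ and $1\leq i\leq n$.
\item There are no $U,V\in C(Y)$ with $[U,V]=Y$.
\end{enumerate}
\end{thmC}

Thus two commuting germs with isolated singularities have the same multiplicity. Note that the first non-zero jet of $Y$ may have non-isolated zeros. For quasi-homogeneous fields we obtain the following statement. The vanishing of $N$ in Theorem \ref{known} is its case $k=0$.

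\begin{thmC1}
Let $Y\in\U(\PP,\lambda)$. If $W\in\E_k$ commutes with $Y$ and $k<\lambda$, then $W=0$.
\end{thmC1}

The bound is optimal, since $Y$ commutes with itself. Cerveau and Lins Neto \cite{CLN} made a detailed study of centralizers in dimension two. In higher dimension they proved that $C(Y)=\C Y$ for a homogeneous $Y$ of degree at least two with an isolated zero, provided the induced foliation of $\mathbb{P}^{n-1}$ has no proper invariant subvariety of positive dimension \cite[\S2.2]{CLN}. Theorems C and C.1 make no assumption on invariant subvarieties.

Problem 2 of \cite{CLN} concerns germs in $\C^3$ with an isolated singularity, no meromorphic first integral, and three generically independent fields in their centralizer. It asks whether the centralizer can be the Heisenberg algebra or $\C\oplus\mathfrak{aff}(\C)$, where $\mathfrak{aff}(\C)$ is the non-abelian Lie algebra of dimension two. The two cases have opposite answers.

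\begin{thmC2}
Let $Y$ be a germ with an isolated singularity at $0\in\C^3$ and without non-constant meromorphic first integrals. Suppose that $C(Y)$ contains three generically independent vector fields. Then $C(Y)$ is isomorphic to the abelian algebra $\C^3$ or to $\C\oplus\mathfrak{aff}(\C)$. The second algebra occurs for
$$Y=x^2\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}+(z-x)\frac{\partial}{\partial z}.$$
\end{thmC2}

Section 2 fixes the notation for weights and proves the estimates on trajectories. Theorems A and B are proved in Section 3. Section 4 contains the proofs of Theorems C, C.1 and C.2, followed by a consequence for Hamiltonian systems.

\section{Preliminaries}

For $v\in\C^n$ we write $|v|=\max_i|v_i|$. A \emph{trajectory} of $Y$ is a holomorphic solution of $\varphi'=Y(\varphi)$. We denote by $\mathcal{O}\subset\widehat{\mathcal{O}}$ the rings of convergent and of formal power series. Since this extension is faithfully flat, a formal series which is a quotient of two convergent series is convergent.

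\subsection{Weights}
Fix $\PP$ and set
$$\delta_s(x)=(s^{p_1}x_1,\ldots,s^{p_n}x_n),\qquad \|x\|=\max_i|x_i|^{1/p_i},\qquad P_r=\{x\mid\|x\|<r\}.$$
Then $\|\delta_s(x)\|=|s|\,\|x\|$, and $P_r$ is a polydisc. Differential forms are graded by giving $dx_i$ the weight $p_i$, so $\omega_Y$ has weight $\tau$. For $f\in\mathcal{O}$, the Schwarz lemma applied to the functions $s\mapsto f(\delta_s(x))$ gives
\begin{equation}\label{order}
\ord f\geq k\ \Longrightarrow\ f=O(\|x\|^k),\qquad\quad f=o(\|x\|^k)\ \Longrightarrow\ \ord f>k .
\end{equation}

A field $Y=\sum Y_i\partial_i$ lies in $\E_\lambda$ exactly when $Y_i\circ\delta_s=s^{p_i+\lambda}Y_i$ for all $i$. In that case
\begin{equation}\label{scaling}
\varphi(t)\text{ is a trajectory of }Y\ \Longrightarrow\ \delta_s(\varphi(s^\lambda t))\text{ is a trajectory of }Y .
\end{equation}
The zero set of $Y$ is invariant under $\delta_s$. Hence an element of $\U(\PP,\lambda)$ vanishes only at the origin. The set $\U(\PP,\lambda)$ is Zariski open in $\E_\lambda$, because $\mathbb{P}(p_1,\ldots,p_n)$ is a projective variety.

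A formal diffeomorphism $F$ preserves $S$ if and only if each component $F_i$ is a polynomial of weight $p_i$. Its inverse then has the same property. Thus $G$ is the open set $\{\det DF(0)\neq0\}$ in the vector space of such maps. It is an affine algebraic group of dimension $\sum_ih(p_i)$. The Jacobian determinant of $F\in G$ has weight zero, so it is constant, and therefore $G$ preserves $\U_0(\PP,\lambda)$.

\begin{lemma}\label{models}
If $n\geq3$ and $Y\in\U_0(\PP,\lambda)$, then $\omega_Y$ is integrable, $\rot(\omega_Y)=Y$, and the origin is an NGK singularity of $\omega_Y$.
\end{lemma}
\begin{proof}
Where $\omega_Y\neq0$, its kernel is spanned by $S$ and $Y$, and $[S,Y]=\lambda Y$. So $\omega_Y$ is integrable. The form $i_Y\nu$ is closed and has weight $\tau$, whence $d(i_Si_Y\nu)=L_S(i_Y\nu)=\tau\, i_Y\nu$. Finally, a linear term $x_j\partial_i$ of $Y$ satisfies $p_j=p_i+\lambda>p_i$. Hence $DY(0)$ is strictly triangular.
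\end{proof}

\subsection{The escape radius of a vector field}

\begin{definition}
Let $Y$ be holomorphic on an open set $\Omega\subset\C^n$. For $x\in\Omega$, the \emph{escape radius} $\rho^Y_\Omega(x)\in(0,\infty]$ is the supremum of the numbers $R$ for which there is a trajectory $\varphi:\{|t|<R\}\to\Omega$ with $\varphi(0)=x$. For $x\notin\Omega$ we put $\rho_\Omega^Y(x)=0$.
\end{definition}

The function $\rho^Y_\Omega$ is lower semicontinuous, by continuous dependence on initial conditions. If a holomorphic map $F:\Omega\to\Omega'$ satisfies $DF\cdot Y=Y'\circ F$, it sends trajectories to trajectories, and so
\begin{equation}\label{push}
\rho^{Y'}_{\Omega'}(F(x))\geq\rho^Y_\Omega(x),\qquad x\in\Omega .
\end{equation}

All our results rest on the next lemma.

\begin{lemma}\label{key}
Let $Y$ be holomorphic near $\overline{P}_{2r}$, with no zero in $\overline{P}_{2r}\setminus\{0\}$. Put
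$$M=\max_{\overline{P}_{2r}}|x|,\qquad m=\min_{\overline{P}_{2r}\setminus P_r}|Y|,\qquad C=M/m .$$
Then:
\begin{enumerate}[(a)]
\item $|Y(x)|\leq M/\rho^Y_{P_{2r}}(x)$ for all $x\in P_{2r}$;
\item $\rho^Y_{P_r}(x)\geq\rho^Y_{P_{2r}}(x)-C$ for all $x\in\C^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi:\{|t|<R\}\to P_{2r}$ be a trajectory with $\varphi(0)=x$. Cauchy's inequality gives
$$|Y(\varphi(t))|=|\varphi'(t)|\leq\frac{M}{R-|t|}.$$
Taking $t=0$ proves (a). If $|t|<R-C$, the right-hand side is less than $m$, so $\varphi(t)\in P_r$. This proves (b).
\end{proof}

\begin{lemma}\label{lower}
Let $Y$ be holomorphic on $P_{2r}$, with $|Y_i(y)|\leq K\|y\|^{p_i+\lambda}$ for all $i$ and all $y\in P_{2r}$. Put $c=(2^{p_1+\lambda}K)^{-1}$. Then $\rho^Y_{P_{2r}}(x)\geq c\,\|x\|^{-\lambda}$ whenever $0<\|x\|<r$.
\end{lemma}
\begin{proof}
Let $a=\|x\|$. The polydisc $Q=\{y\mid |y_i-x_i|\leq a^{p_i}\text{ for all }i\}$ lies in $\overline{P}_{2a}\subset P_{2r}$, and $|Y_i|\leq K(2a)^{p_i+\lambda}$ on it. By Picard's theorem, the trajectory through $x$ exists and stays in $Q$ as long as $|t|\,K(2a)^{p_i+\lambda}<a^{p_i}$ for all $i$. This holds for $|t|<ca^{-\lambda}$.
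\end{proof}

For a polynomial field $Y$, write $R_Y=\rho^Y_{\C^n}$. This is the radius of convergence of the trajectory through a point.

\begin{prop}\label{global}
For $Y\in\U(\PP,\lambda)$ there are constants $c_1,c_2>0$ such that
$$c_1\|x\|^{-\lambda}\leq R_Y(x)\leq c_2\|x\|^{-\lambda},\qquad x\neq0 .$$
They can be chosen uniformly for $Y$ in a compact subset of $\U(\PP,\lambda)$.
\end{prop}
\begin{proof}
The lower bound is Lemma \ref{lower}, with $K=\max_{\|y\|=1}|Y(y)|$ and $r$ arbitrary.

Let $C$ be the constant of Lemma \ref{key} for $r=1$. By \eqref{scaling}, $\rho^Y_{P_{ar}}(\delta_a(x))=a^{-\lambda}\rho^Y_{P_r}(x)$ for all $a,r>0$. Lemma \ref{key} (b) therefore gives
$$\rho^Y_{P_{2a}}(x)\leq\rho^Y_{P_a}(x)+Ca^{-\lambda},\qquad a>0 .$$
Apply this successively with $a=2^j\|x\|$, $j=0,1,2,\ldots$ For $j=0$ we have $\rho^Y_{P_a}(x)=0$, since $x\notin P_a$. Hence
$$R_Y(x)=\sup_{a>0}\rho^Y_{P_a}(x)\leq C\|x\|^{-\lambda}\sum_{j\geq0}2^{-j\lambda}\leq2C\|x\|^{-\lambda}.$$
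Both $K$ and $C$ depend continuously on $Y$, which gives the last assertion.
\end{proof}

\begin{remark}
The escape radius is an elementary relative of the Poincar\'e metric of the leaves. For foliations defined by homogeneous vector fields, that metric was studied in \cite{LN94}.
\end{remark}

\section{Nilpotent generalized Kupka singularities}

In this section we prove Theorems A and B. We first exclude symmetries of weight zero. The last step is the classical observation that a complex flow preserving a bounded domain is trivial.

\begin{prop}\label{zero}
If $Y\in\U(\PP,\lambda)$, $N\in\E_0$ and $[N,Y]=0$, then $N=0$.
\end{prop}
\begin{proof}
The derivation $N$ preserves the finite-dimensional space of polynomials of each weight. Its flow is therefore given by $\psi_s=(e^{sN}x_1,\ldots,e^{sN}x_n)$, and is defined on all of $\C\times\C^n$. Each $\psi_s$ is an automorphism of $\C^n$ preserving $Y$, so $R_Y\circ\psi_s=R_Y$ by \eqref{push}. Proposition \ref{global} yields
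$$\|\psi_s(x)\|^\lambda\leq (c_2/c_1)\,\|x\|^\lambda\qquad\text{for all }s\in\C .$$
By Liouville's theorem, $s\mapsto\psi_s(x)$ is constant. Thus $N=0$.
\end{proof}

The next result is an analogue, for foliations by curves, of K. Saito's characterization of quasi-homogeneous hypersurface singularities \cite{Sa}. The first three steps of its proof are the normal form arguments that lead to Theorem \ref{known}, and we include them for completeness. They use the Poincar\'e--Dulac theorem in the following form \cite[Chapter I]{IY}. A vector field $Z$ with $Z(0)=0$ can be written in suitable formal coordinates as
\begin{equation}\label{PD}
Z=A+N,\qquad A=\sum_i a_ix_i\partial_i,\qquad [A,N]=0,\qquad DN(0)\text{ nilpotent}.
\end{equation}
If $Z$ is holomorphic and $0$ is not in the convex hull of $a_1,\ldots,a_n$, the coordinates can be taken holomorphic.

\begin{prop}\label{saito}
Let $Y$ be a germ with an isolated singularity at $0\in\C^n$ and nilpotent linear part. Let $Z$ be a holomorphic germ such that $Z(0)=0$, $DZ(0)$ is not nilpotent and $[Z,Y]\in\mathcal{O}\,Y$. Then there are holomorphic coordinates, weights $\PP$, an integer $\lambda>0$, a constant $\kappa\neq0$ and a unit $u\in\mathcal{O}$ such that
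$$Z=\kappa S,\qquad uY\in\U(\PP,\lambda).$$
\end{prop}
\begin{proof}
Take any formal coordinates satisfying \eqref{PD}. By hypothesis, $A\neq0$.

\emph{Step 1: a generator of $\widehat{\mathcal{O}}\,Y$ is an eigenvector of $\ad_A$.}
On each space of jets of vector fields, $\ad_A$ is semisimple, $\ad_N$ is nilpotent, and the two commute. So $\ad_A$ is a polynomial in $\ad_Z$ on that space. The module $\widehat{\mathcal{O}}\,Y$ is stable under $\ad_Z$ and closed in the Krull topology. It follows that $[A,Y]=gY$ for some $g\in\widehat{\mathcal{O}}$.

Let $g_0$ be the sum of the terms of $g$ annihilated by $A$, and let $\alpha=g_0(0)$. Solve $A(v)=g_0-g$ term by term, with $v(0)=0$. The field $Y'=e^vY$ satisfies $[A,Y']=g_0Y'$, and hence
$$(\ad_A-\alpha)^jY'=(g_0-\alpha)^jY',\qquad j\geq1 .$$
The right-hand side has multiplicity at least $j$. Since $\ad_A$ is diagonal in the basis of monomial vector fields, every monomial of $Y'$ must have eigenvalue $\alpha$. Thus $[A,Y']=\alpha Y'$.

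\emph{Step 2: the eigenvalues.}
We restrict $Y'$ to the coordinate axes, as in \cite[\S4]{dC}. The components of $Y'$ generate an ideal of finite codimension, so $Y'$ does not vanish identically on any axis. For each $i$ it therefore contains a monomial $x_i^{m_i}\partial_{\sigma(i)}$ with $m_i\geq1$, and
\begin{equation}\label{chain}
m_ia_i=a_{\sigma(i)}+\alpha .
\end{equation}

Suppose that $\alpha=0$. Then the nilpotent matrix $DY'(0)$ commutes with $A$, so it has a non-zero kernel in each eigenspace of $A$. After a linear change of coordinates keeping $A$ diagonal, we may assume that $|a_1|$ is maximal and that the $x_1$-axis lies in this kernel. Then $m_1\geq2$, and \eqref{chain} gives $|a_{\sigma(1)}|\geq2|a_1|>|a_1|$. This is a contradiction, so $\alpha\neq0$.

Put $b_i=a_i/\alpha$, so that $b_i=(b_{\sigma(i)}+1)/m_i$. If $i$ lies on a cycle of $\sigma$, going once around the cycle gives $b_i=b_i/\mu+q$, where $\mu$ is a positive integer and $q\in\mathbb{Q}_{>0}$. This forces $\mu>1$ and $b_i\in\mathbb{Q}_{>0}$. Every index is mapped into a cycle by some iterate of $\sigma$, so all the $b_i$ are positive rational numbers.

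After reordering the coordinates, we can thus write $A=\kappa S$ for some weights $\PP$, with $\lambda:=\alpha/\kappa>0$. By \eqref{chain}, $\lambda$ is an integer. We have $Y'\in\E_\lambda$ and $N\in\E_0$.

\emph{Step 3: convergence.}
The eigenvalues $a_i$ lie on an open half-line issuing from $0$. Hence the coordinates in \eqref{PD} can be taken holomorphic, and we carry out Steps 1 and 2 in such coordinates. Then $Y$ is convergent and $Y'=e^vY$ is polynomial. So $u=e^v$ is convergent, and $Y'\in\U(\PP,\lambda)$.

\emph{Step 4: the nilpotent part.}
We have $[N,Y']=[Z,Y']-\alpha Y'=fY'$ for some $f\in\mathcal{O}$. The left-hand side has weight $\lambda$, so $f$ is constant. As $\ad_N$ is nilpotent on jets, $f=0$. Proposition \ref{zero} now gives $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Y=\rot(\omega)$. Near a point where $\omega=f\,dy_1\wedge\cdots\wedge dy_{n-2}$, we have $Y(y_j)\,\nu=dy_j\wedge d\omega=0$ for $j\leq n-2$. Hence $i_Y\omega=0$. The components of $Y$ form a regular sequence, so the Koszul complex given by $i_Y$ on germs of forms is exact in positive degrees. Since $n-2\geq1$, there is a holomorphic vector field $Z$ with
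$$\omega=i_Zi_Y\nu=i_Zd\omega .$$

Let $Z$ be any such field. Then $i_Z\omega=0$, and Cartan's formula gives $L_Z\omega=\omega$. Consequently $L_Z(i_Y\nu)=i_Y\nu$, that is,
\begin{equation}\label{bracket}
[Z,Y]=(1-\dive Z)\,Y .
\end{equation}
The flow of $Z$ multiplies $d\omega$ by constants, so it fixes the isolated zero of $d\omega$. Thus $Z(0)=0$. If $DZ(0)$ were nilpotent, $L_Z$ would be nilpotent on each space of jets of forms, contrary to $L_Z\omega=\omega\neq0$.

Proposition \ref{saito} therefore provides holomorphic coordinates in which $Z=\kappa S$. From now on let $\nu$ and $Y=\rot(\omega)$ refer to these coordinates. This changes $Y$ only by a unit, so $Y$ is a unit times an element of $\U(\PP,\lambda)$. Relation \eqref{bracket} holds in any coordinates, and here it reads
$$[S,Y]=(\kappa^{-1}-p_1-\cdots-p_n)\,Y .$$
Thus all the terms of $Y$ have the same weight, which must be $\lambda$. It follows that $Y\in\U(\PP,\lambda)$ and $\kappa=1/\tau$. Since $i_Y\nu$ is closed, $\dive Y=0$, and $\omega=\omega_Y$.

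Finally, in the situation of Theorem \ref{known} we have $d\omega=i_Y\nu-\tau^{-1}(\dive Y)\,i_{S+N}\nu$. So $\rot(\omega)$ has weight $\lambda$ and belongs to $\U(\PP,\lambda)$. The function $\dive N$ has weight zero, so it equals the trace of $DN(0)$, which is zero. Hence $N$ preserves $\nu$ and $\omega$, and it commutes with $\rot(\omega)$. By Proposition \ref{zero}, $N=0$.
\end{proof}

\begin{example}\label{sharp}
For $n\geq3$, take all the weights equal to one, and let
$$Y=x_1^2\partial_2+x_2^2\partial_3+\cdots+x_{n-1}^2\partial_n,\qquad N=x_1\partial_n,\qquad \omega=\frac1{n+1}\,i_{S+N}\,i_Y\nu .$$
Then $[S,Y]=Y$, $[N,Y]=0$ and $\dive Y=0$. So $\omega$ is integrable and $\rot(\omega)=Y$. The zero set of $Y$ is the $x_n$-axis. The solutions of $i_Zd\omega=\omega$ are the fields $(S+N)/(n+1)+fY$, with $f\in\mathcal{O}$, and none of them has a diagonalizable linear part. Thus the conclusion of Theorem A fails. The pair $Y,N$ also shows that Theorems C (a) and C.1 need the singularity to be isolated.
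\end{example}

\begin{proof}[Proof of Theorem B]
(a) If $F\in G$ has Jacobian determinant $J$, then $F^*\omega_Y=J\,\omega_{F^*Y}$. So two fields in the same $G$-orbit define analytically equivalent foliations.

Conversely, suppose that $f^*\omega_Y=u\,\omega_{Y'}$. Denote this form by $\eta$, and let $S',\tau'$ be the data attached to $(\PP',\lambda')$. Until we know that $\PP=\PP'$, weights are taken with respect to $\PP'$. Thus
$$\eta=u(0)\,\omega_{Y'}+(\text{terms of weight}>\tau').$$
The formal field $Z=f^*(S/\tau)$ satisfies $i_Zd\eta=\eta$. Put $V=Z-S'/\tau'$. Then
$$i_Vd\eta=\eta-\frac{1}{\tau'}\,i_{S'}d\eta$$
has only terms of weight greater than $\tau'$.

We claim that $V$ has only terms of positive weight. Otherwise its part $V_0$ of least weight has weight $k\leq0$. The part of weight $\tau'+k$ of $i_Vd\eta$ is $u(0)\,i_{V_0}i_{Y'}\nu$, and it must vanish. So $V_0\wedge Y'=0$. The components of $Y'$ have no common factor, hence $V_0=qY'$ for a polynomial $q$. This gives $k\geq\lambda'>0$, a contradiction.

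By the claim, the derivation $\tau'Z$ sends a polynomial $q$ of weight $k$ to $kq$ plus terms of higher weight. Solving weight by weight, we find formal series
$$y_i=x_i+(\text{terms of weight}>p_i'),\qquad \tau'Z(y_i)=p'_iy_i .$$
Let $g$ be the inverse of the formal diffeomorphism $(y_1,\ldots,y_n)$. Then $g^*Z=S'/\tau'$, and $g^*$ does not change the part of least weight of any form.

The map $F=f\circ g$ satisfies $F^*(S/\tau)=S'/\tau'$. Comparing eigenvalues gives $\PP/\tau=\PP'/\tau'$. Since the entries of $\PP$ and those of $\PP'$ are relatively prime, $\PP=\PP'$ and $\tau=\tau'$. Therefore $\lambda=\lambda'$ and $F\in G$. Now $F^*\omega_Y=g^*\eta$ has weight $\tau$, so it equals $u(0)\,\omega_{Y'}$. Taking rotationals, we see that $F^*Y$ is a non-zero constant multiple of $Y'$. Since $\delta_s^*Y'=s^\lambda Y'$, the fields $Y$ and $Y'$ lie in the same $G$-orbit.

(b) Let $Y_j\to Y$ and $Y_j'\to Y'$ in $\U(\PP,\lambda)$, with $Y'_j=(F_j)_*Y_j$ and $F_j\in G$. We must show that $(F_j)$ has a subsequence converging in $G$. By \eqref{push}, $R_{Y'_j}\circ F_j=R_{Y_j}$. The uniform bounds of Proposition \ref{global} give a constant $L$, independent of $j$, such that
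$$\|F_j(x)\|\leq L\|x\|,\qquad\|F_j^{-1}(x)\|\leq L\|x\| .$$
So the coefficients of $F_j$ and $F_j^{-1}$ are bounded. Along a subsequence both converge, and the limits are inverse to each other. Hence the action is proper. A stabilizer is then a compact algebraic subgroup of the affine group $G$, so it is finite.

By Theorem A and part (a), the analytic classes of type $(\PP,\lambda)$ are the points of $\U_0(\PP,\lambda)/G$. When it is not empty, $\U_0(\PP,\lambda)$ is a connected manifold, being Zariski open in the kernel of $\dive$ on $\E_\lambda$. The quotient of a complex manifold by a proper holomorphic action with finite stabilizers is Hausdorff, and it is locally the quotient of a transversal slice by a stabilizer \cite{Ho}. It is thus a complex orbifold.

For every polynomial $q$ of weight $\lambda$ we have $\dive(qS)=\tau q$. Hence the kernel of $\dive$ on $\E_\lambda$ has dimension $\sum_ih(p_i+\lambda)-h(\lambda)$. Subtracting $\dim G=\sum_ih(p_i)$ gives the formula.
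\end{proof}

\begin{example}
For $\PP=(1,1,1)$ and $\lambda=d-1$ the dimension is $d^2+4d-6$, the number of moduli of foliations of degree $d\geq2$ on $\mathbb{P}^2$. For $\PP=(4,3,2,1)$ and $\lambda=1$, the set $\U_0(\PP,\lambda)$ contains $x_4^5\partial_1+x_1\partial_2+x_2\partial_3+x_3\partial_4$, and the dimension is $h(5)-2h(1)=4$.
\end{example}

\section{Centralizers of isolated singularities}

This section is devoted to Theorems C, C.1 and C.2. Let $Y$ be a germ with an isolated singularity at the origin, and fix weights $\PP$. Choose $r>0$ such that $Y$, and the finitely many elements of $C(Y)$ under consideration, are holomorphic near $\overline{P}_{2r}$, and such that $Y$ has no other zero there. Write $\rho=\rho^Y_{P_{2r}}$, and let $M$ and $C$ be the constants of Lemma \ref{key}.

The flow of an element of $C(Y)$ is only defined locally. The next proposition shows that it can be followed for a time proportional to $\rho$.

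\begin{prop}\label{slow}
For $W\in C(Y)$ there is $\varepsilon>0$ with the following property. For every integer $k\geq1$, the flow of $W$ extends to a holomorphic map
$$\{|s|<k\varepsilon\}\times\{x\mid\rho(x)>kC\}\longrightarrow P_{2r},\qquad (s,x)\mapsto\psi^W_s(x),$$
and on this domain
$$\rho(\psi^W_s(x))\geq\rho(x)-kC .$$
\end{prop}
\begin{proof}
Choose $\varepsilon$ so that the local flow $\psi_s$ of $W$ is defined on $\{|s|<\varepsilon\}\times P_r$, with values in $P_{2r}$. Since $[W,Y]=0$, we have $D\psi_s\cdot Y=Y\circ\psi_s$. If $\rho(x)>C$, then $x\in P_r$ by Lemma \ref{key} (b). The same lemma and \eqref{push} give
$$\rho(\psi_s(x))\geq\rho^Y_{P_r}(x)\geq\rho(x)-C,\qquad |s|<\varepsilon .$$

Now let $\rho(x)>kC$ and $|s|<k\varepsilon$. By this inequality, $\psi_{s/k}$ can be applied $k$ times in succession to $x$, and each application lowers $\rho$ by at most $C$. The map $(s,x)\mapsto(\psi_{s/k})^k(x)$ is holomorphic, and it agrees with $\psi_s(x)$ for small $s$. By the identity theorem, it is the required extension.
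\end{proof}

\begin{proof}[Proof of Theorem C]
We begin with (b). By \eqref{order} and Lemma \ref{lower}, there is $c>0$ such that $\rho(x)\geq c\|x\|^{-\lambda}$ for small $x\neq0$. Put
$$k=k(x)=\left\lfloor\frac{c\,\|x\|^{-\lambda}}{2C}\right\rfloor ,$$
which tends to infinity as $x\to0$. Then $\rho(x)\geq2kC$. By Proposition \ref{slow}, the trajectory of $W$ through $x$ is defined for $|s|<k\varepsilon$, and $\rho\geq kC$ along it. By Lemma \ref{key} (a), this trajectory lies in
$$T_k=\{y\in\overline{P}_{2r}\mid |Y(y)|\leq M/(kC)\}.$$
The compact sets $T_k$ decrease to $\{0\}$, so $\theta_k=\max_{T_k}|y|$ tends to zero.

The $j$-th derivative at $s=0$ of the $i$-th coordinate of $\psi_s^W(x)$ is the value at $x$ of the function $W^j(x_i)$. By Cauchy's inequality,
$$|W^j(x_i)(x)|\leq\frac{j!\,\theta_k}{(k\varepsilon)^j}=o(\|x\|^{j\lambda})\qquad\text{as }x\to0 .$$
Now \eqref{order} gives $\ord W^j(x_i)>j\lambda$.

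For (a), let $\ell=\mult Y$. The flow of $W$ fixes the isolated zero of $Y$, so $W(0)=0$. This settles the case $\ell=1$. If $\ell\geq2$, apply (b) with all the weights equal to one, $\lambda=\ell-1$ and $j=1$.

For (c), suppose that $U,V\in C(Y)$ and $[U,V]=Y$. Take one $\varepsilon$ valid for both fields in Proposition \ref{slow}. Since $[U,Y]=0$, we have $(\psi^U_s)^*V=V+sY$ for small $s$. Since $[V,Y]=0$, the flow of $V+sY$ at time $s$ is $\psi^V_s\circ\psi^Y_{s^2}$. Therefore
\begin{equation}\label{comm}
\psi^V_{-s}\circ\psi^U_{-s}\circ\psi^V_s\circ\psi^U_s(x)=\psi^Y_{s^2}(x)
\end{equation}
for $x\in P_r$ and $s$ small.

For $x\neq0$ the number $\rho(x)$ is finite, by Lemma \ref{key} (a). It tends to infinity as $x\to0$, because $\rho$ is lower semicontinuous and $\rho(0)=\infty$. For small $x\neq0$, let $k\geq1$ be the integer with
$$4kC<\rho(x)\leq4(k+1)C .$$
Four applications of Proposition \ref{slow} show that the left-hand side of \eqref{comm} is a holomorphic map of $\{|s|<k\varepsilon\}$ into $P_{2r}$. By \eqref{comm} it is even in $s$. As a function of $t=s^2$, it is thus a trajectory of $Y$ through $x$, defined for $|t|<k^2\varepsilon^2$. Hence
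$$k^2\varepsilon^2\leq\rho(x)\leq4(k+1)C .$$
This is impossible for large $k$, that is, for $x$ close to $0$.
\end{proof}

\begin{proof}[Proof of Theorem C.1]
The polynomial $W^j(x_i)$ has weight $p_i+jk$. For large $j$ this number is less than $j\lambda$, so $W^j(x_i)=0$ by Theorem C (b). The flow of $W$ is therefore polynomial, and it is defined on all of $\C\times\C^n$. It preserves $Y$, and hence $R_Y$. By Proposition \ref{global} its orbits are bounded, so they are constant. Thus $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem C.2]
We first recall from \cite[\S2.2]{CLN} why $\dim C(Y)=3$. Let $W_1,W_2,W_3\in C(Y)$ be generically independent. Any $W\in C(Y)$ can be written as $\sum f_iW_i$ with meromorphic $f_i$. The relation $[Y,W]=0$ gives $Y(f_i)=0$, so the $f_i$ are constant.

The element $Y$ is central in $C(Y)$. A three-dimensional complex Lie algebra with non-zero centre is abelian, or $\C\oplus\mathfrak{aff}(\C)$, or the Heisenberg algebra. In the last one every central element is a bracket, so it is excluded by Theorem C (c).

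Now let $Y=x^2\partial_x+y\partial_y+(z-x)\partial_z$, which has an isolated singularity. The fields $U=y\partial_y$ and $V=y\partial_z$ satisfy
$$[U,Y]=[V,Y]=0,\qquad[U,V]=V,\qquad Y\wedge U\wedge V=x^2y^2\,\partial_x\wedge\partial_y\wedge\partial_z .$$
They span, together with $Y$, a copy of $\C\oplus\mathfrak{aff}(\C)$. It remains to show that every meromorphic first integral $f$ of $Y$ is constant.

Euler's divergent series $E(x)=\sum_{j\geq1}(j-1)!\,x^j$ satisfies $x^2E'=E-x$. Hence $w=z-E(x)$ satisfies $Y(w)=w$. The substitution $w=vy$ embeds $\C[[x,y,z]]=\C[[x,y,w]]$, and so its field of fractions, in $\C(v)((x))((y))$. Under this embedding $Y$ becomes $x^2\partial_x+y\partial_y$. Write $f=\sum_jf_jy^j$ with $f_j\in\C(v)((x))$. Then
$$x^2\partial_xf_j=-jf_j .$$
The operator $x^2\partial_x$ strictly raises the order in $x$, so $f_j=0$ for $j\neq0$. Thus $f$ is annihilated by the derivation $y\partial_y$ of $\C(v)((x))((y))$. In the original coordinates this means
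$$y\,\frac{\partial f}{\partial y}+(z-E(x))\,\frac{\partial f}{\partial z}=0 .$$
If $\partial f/\partial z\neq0$, this equation expresses $E$ as a quotient of convergent series, which is impossible. Hence $\partial f/\partial z=\partial f/\partial y=0$. Then $Y(f)=0$ gives $\partial f/\partial x=0$, and $f$ is constant.
\end{proof}

We close with the form that Theorem C takes for Hamiltonian systems.

\begin{cor}
Let $H$ be a germ of holomorphic function on the symplectic space $(\C^{2n},0)$, with $H(0)=0$ and an isolated critical point at $0$. Every holomorphic first integral $F$ of the Hamiltonian vector field of $H$, with $F(0)=0$, vanishes at $0$ to order at least that of $H$. Moreover, $H$ is not the Poisson bracket of two holomorphic first integrals.
\end{cor}
\begin{proof}
The Hamiltonian vector field $X_H$ has an isolated singularity, and $\{F,H\}=0$ implies $X_F\in C(X_H)$. The multiplicity of $X_F$ is the order of $F$ minus one, so the first assertion follows from Theorem C (a). The second follows from Theorem C (c), since $X_{\{F_1,F_2\}}=\pm[X_{F_1},X_{F_2}]$.
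\end{proof}

\end{document}
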